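# The size of the Mertens function: a quantitative form of Pintz's theorem and a new bound under RH

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M(x)=\sum_{n\le x}\mu(n)$, and put
$$D(x)=\frac1x\int_1^x|M(y)|\,dy,\qquad R(x)=\Big(\frac1x\int_1^xM(y)^2dy\Big)^{1/2},\qquad S(x)=\max_{y\le x}|M(y)|.$$
Thus $D\le R\le S$. Write $\rho=\beta+i\gamma$ for the nontrivial zeros of $\zeta$, and set
$$\vartheta=\sup\beta,\qquad Z(x)=\max_{\gamma>0}\frac{x^\beta}{\gamma},\qquad \omega(x)=\log\frac x{Z(x)}.$$

### Known results

Pintz [P2] proved that $\log(x/D(x))\sim\omega(x)$, and the same with $\max_{x^{1-\delta}\le y\le x}|M(y)|$ in place of $D(x)$. Since then OpenAI [O] has proved $\vartheta\le7/8$, and Liu [L] has slightly lowered this constant. We use only the fact that $\vartheta<1$. In view of it, Pintz's theorem says that
$$D(x),\ S(x)=Z(x)\exp(o(\log x)).$$

More is known under the Riemann Hypothesis (RH). Soundararajan [S] proved $M(x)\ll\sqrt x\exp(\sqrt{\log x}\,(\log\log x)^{14})$. Balazard and de Roton [BR] replaced $14$ by $5/2+\varepsilon$. The best bound I know of is due to Bui, Florea and Heycock [BFH, Theorem 1.4]:
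$$M(x)\ll\sqrt x\exp\Big(C\frac{\sqrt{\log x}}{(\log\log x)^{1/2}}\Big).\tag{1}$$
Under RH one can also derive $R(x)\ll\sqrt x\exp((\log x)^{2/5+\varepsilon})$ from the negative moment bounds of Bui and Florea [BF] and Plancherel's theorem.

### New results

Put
$$\omega^*(x)=\log\frac{x^\vartheta}{Z(x)}=\min_{\gamma>0}\big((\vartheta-\beta)\log x+\log\gamma\big).$$
Then $\omega(x)=(1-\vartheta)\log x+\omega^*(x)$ and $0<\omega^*(x)=o(\log x)$. The function $\omega^*$ is bounded if some zero has real part $\vartheta$.

**Theorem 1 (unconditional).** There are constants $c,C>0$ and $a_0<2/5$ such that, for all large $x$,
$$D(x)\ge c\,x^\vartheta\exp\big(-\tfrac52\omega^*(x)\big),$$
$$R(x)\le x^\vartheta\exp\big(-c\,\omega^*(x)+(\log x)^{a_0}\big),$$
$$S(x)\le x^\vartheta\exp\Big(-c\,\omega^*(x)+C\frac{\sqrt{\log x}}{(\log\log x)^{3/2}}\Big).$$

In particular,
$$\log\frac{x}{D(x)}=\omega(x)+O\big(\omega^*(x)+(\log x)^{a_0}\big),$$
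$$\log\frac x{S(x)}=\omega(x)+O\Big(\omega^*(x)+\frac{\sqrt{\log x}}{(\log\log x)^{3/2}}\Big).$$
The theorem also gives $S(x^{1-\delta})<D(x)$ for large $x$, so the maximum defining $S(x)$ is attained in $[x^{1-\delta},x]$. We therefore obtain Pintz's asymptotic formulas with error terms. When $\omega^*$ dominates these error terms, the theorem shows that $\log(x^\vartheta/D)$ and $\log(x^\vartheta/S)$ have exact order $\omega^*$.

The upper bounds in Theorem 1 follow from the next two theorems.

**Theorem 2.** Assume RH. Then
$$S(x)\ll\sqrt x\exp\Big(C\frac{\sqrt{\log x}}{(\log\log x)^{3/2}}\Big),$$
and $R(x)\ll\sqrt x\exp((\log x)^{a_0})$ for some $a_0<2/5$.

**Theorem 3.** Suppose $1/2<\vartheta<1$. For every $\varepsilon>0$ there is $c>0$ such that
$$S(x)\ll x^\vartheta\exp\Big(-c\,\omega^*(x)+(\log x)^{\frac{1-\vartheta}{1+\vartheta}+\varepsilon}\Big),$$
$$R(x)\ll x^\vartheta\exp\Big(-c\,\omega^*(x)+(\log x)^{\frac{1-\vartheta}2+\varepsilon}\Big).$$

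Theorem 2 improves the exponent in (1) by a factor $\log\log x$, and the mean square exponent by a power of $\log x$. It does not lower the power $1/2$ of $\log x$ in (1), and $a_0$ is not explicit.

### Method

As in [S], [BF] and [BFH], we bound $\log(1/|\zeta|)$ by a sum over primes $p\le X$ and study its large values through moments. At height $T$, the mean value theorem gives a bound of diagonal size for the $2k$-th moment when $X^k\le T$.

The main new step is to go beyond this range. For $X>(\log T)^{2+\varepsilon}$ we use the large sieve (Lemma 3). That argument fails near $X=(\log T)^2$, and there we use a sum–product theorem (Lemma 4).

Throughout, $x$ is large and
$$L=\log x,\qquad\lambda=\log L,\qquad\tau=\log T,\qquad s=\sigma+it.$$
The constant $C$ may change from line to line, and $|E|$ is the Lebesgue measure of $E$.

## 2. The lower bound

We use the kernel method of [P1].

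**Lemma 1.** For $x$ larger than an absolute constant, every zero with $\gamma>0$ satisfies $D(x)\gg x^\beta\gamma^{-5/2}$.

*Proof.* Let
$$g(s)=\frac{s(s-1)\zeta(s)}{(s-\rho)(s+2-i\gamma)^4},\qquad K(v)=\frac1{2\pi i}\int_{(2)}g(s)v^s\,ds.$$
The function $g$ is holomorphic for $\sigma\ge-1$. Moving the line to the right gives $K(v)=0$ for $v\le1$. The functional equation gives $g(-1+it)\ll\gamma^{7/2}(1+|t-\gamma|)^{-3/2}$. Moving the line to $\sigma=-1$ therefore gives $K(v)\ll\gamma^{7/2}/v$.

Since $\int_1^\infty M(y)y^{-s-1}dy=1/(s\zeta(s))$ for $\sigma>1$,
$$\int_1^xM(y)K(x/y)\frac{dy}y=\frac1{2\pi i}\int_{(2)}\frac{(s-1)x^s\,ds}{(s-\rho)(s+2-i\gamma)^4}=\frac{(\rho-1)x^\rho}{(\beta+2)^4}+O(\gamma/x).$$
The left side is $O(\gamma^{7/2}D(x))$. The right side has modulus $\gg\gamma x^\beta$. ∎

A zero attaining $Z(x)$ has $\log\gamma\le\omega^*(x)$. Applying Lemma 1 to it proves the lower bound in Theorem 1.

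## 3. An upper bound for $\log(1/|\zeta|)$

Call $(\theta,T)$ *admissible* if every zero with $|\gamma|\le4T$ has $\beta\le\theta$. Write $\sum'$ for a sum over the zeros with $|\gamma|\le4T$. For $t\in[T,2T]$ and $1/2\le\sigma\le2$, the Hadamard product gives
$$\Re\frac{\zeta'}\zeta(s)={\sum}'\,\Re\frac1{s-\rho}-\frac\tau2+O(1).\tag{2}$$

Under RH, the next lemma is a form of the Carneiro–Chandee inequality [CC] used in [BF] and [BFH]. For $\theta>1/2$ we gain a factor $2$ by the $1/\cosh$ device from the Odlyzko–Poitou discriminant bounds.

**Lemma 2.** Fix $B\ge1$. Let either $\theta=1/2$ and $\kappa=1$, or let $\theta$ lie in a fixed compact subset of $(1/2,1)$ and $\kappa=1/2$. Let $(\theta,T)$ be admissible, and let $\ell\le\tau$ be sufficiently large. For $\alpha>0$ put
$$X=e^\ell,\qquad V=\tau/\ell,\qquad h=\log\frac1{\alpha\ell},$$
and suppose $0\le h\le B\ell$. Then there is a polynomial
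$$P(t)=\sum_{p\le X}\frac{b(p)}{p^{\theta+it}},\qquad b(p)\ll1+h\Big(1-\frac{\log p}\ell\Big),$$
such that, for all $t\in[T,2T]$,
$$-\log|\zeta(\theta+\alpha+it)|\le\kappa hV+|P(t)|+O\big(V+(1+h)\log\ell\big).\tag{3}$$
Moreover,
$$P(t)\ll X^{1-\theta}/\ell.\tag{4}$$

*Proof.* We first record a Selberg-type explicit formula. Let $f$ be a real $C^2$ function on $[0,\ell]$ with $f(\ell)=0$ and $f,f',f''\ll1$. Put
$$F(z)=\int_0^\ell f(u)e^{-zu}du,\qquad F_0(z)=F(z)-f(0)/z.$$
Two integrations by parts give $F_0(z)\ll\ell\max(1,X^{-\Re z})|z|^{-2}$.

In $\frac1{2\pi i}\int_{(3)}-\frac{\zeta'}\zeta(w)F_0(s-w)\,dw$, move the line to the left. Since $X\le T$, the pole at $1$, the trivial zeros and the zeros with $|\gamma|>4T$ contribute $O(1)$. In the range of (2) we obtain
$$\sum_{n\le X}\frac{\Lambda(n)f(\log n)}{n^s}=-f(0)\frac{\zeta'}\zeta(s)-{\sum}'F_0(s-\rho)+O(1).\tag{5}$$
Together with (2), this gives
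$$\frac2\ell{\sum}'\,\Re F(s-\rho)=f(0)V-\frac2\ell\Re\sum_{n\le X}\frac{\Lambda(n)f(\log n)}{n^s}+O(1/\ell).\tag{6}$$
By continuity, (6) also holds when $s$ is a zero.

For $f_1(u)=1-u/\ell$ we have $\frac2\ell\Re F(w/\ell)=\Phi(w)$, where
$$\Phi(w)=2\Re\int_0^1(1-v)e^{-vw}dv.$$
On $\Re w\ge0$ this function is bounded and harmonic, and $|\Phi(w)-1|\le|w|$. Its boundary values are $\Phi(iy)=(\sin(y/2)/(y/2))^2$. These are nonnegative, and at least $1/2$ for $|y|\le1$. Poisson's formula therefore gives
$$\Phi(w)\ge(1-|w|)_+,\qquad\Phi(1+w)\ge\frac1{4\pi}\Re\frac1{1+w}\qquad(\Re w\ge0).\tag{7}$$

Put $w_\rho=\ell(\theta+it-\rho)$, so that $\Re w_\rho\ge0$ for $|\gamma|\le 4T$. Also put
$$s_1=\theta+\frac1\ell+it,\qquad G={\sum}'\,\Re\frac1{1+w_\rho},\qquad N={\sum}'(1-|w_\rho|)_+.$$
Let $\mathcal D[\psi]$ denote any sum
$$\Re\sum_{2\le n\le X}\frac{\Lambda(n)b(n)}{n^{\theta+it}\log n}$$
with $b(n)\ll\psi(n)$ independent of $t$.

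*Step 1.* By (7), and (6) with $f=f_1$ and $s=s_1$,
$$G\le4\pi V+\mathcal D[1]+O(1).\tag{8}$$

*Step 2.* Integrate (5), with $f=f_1$, from $s_1$ to $2+it$. Put $z=1+w_\rho$ and $v_1=\ell(2-\theta)-1$. The zero $\rho$ contributes
$$\Re\int_0^{v_1}\frac{1-e^{-z-v}}{(z+v)^2}dv\le\Re\frac1z+\frac1{|z|^2}\le2\Re\frac1z$$
to the real part of the right side. Hence
$$-\log|\zeta(s_1)|\le\mathcal D[1]+2G+O(1).\tag{9}$$

*Step 3.* For $\Re w\ge0$ we claim that
$$\log\Big|\frac{1+w}{e^{-h}+w}\Big|\le h(1-|w|)_++4\Re\frac1{1+w}.$$
If $|w|\le1$, then $\Re\frac1{1+w}\ge\frac12$, and the left side is at most
$$\log2+\min\Big(h,\log\frac1{|w|}\Big)\le\log 2+h(1-|w|)+|w|\log\frac1{|w|}\le h(1-|w|)+2.$$
If $|w|>1$, the left side is at most $\log|1+1/w|\le(1+\Re w)/|w|^2\le4\Re\frac1{1+w}$. This proves the claim. Integrating (2) now gives
$$\log|\zeta(s_1)|-\log|\zeta(\theta+\alpha+it)|\le hN+4G+O(1).\tag{10}$$

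*Step 4.* We show that
$$N\le\kappa V+\mathcal D[1-(\log n)/\ell]+O((1+G)/\ell).\tag{11}$$
For $\kappa=1$ this follows from (6) and (7).

For $\kappa=1/2$, put $A=\theta-1/2$ and apply (6) at $s=\theta+it$ with $f(u)=f_1(u)/(1+e^{-2Au})$. Then $f(0)=1/2$. Pair the zero $\rho=\frac12+d+i\gamma$ with the zero $\rho'=\frac12-d+i\gamma$. We have $|d|\le A$, and
$$H(\rho):=\frac2\ell\Re\big(F(s-\rho)+F(s-\rho')\big)=\frac2\ell\int_0^\ell\Big(1-\frac u\ell\Big)\frac{\cosh(du)}{\cosh(Au)}\cos((t-\gamma)u)\,du.$$
Both $(1-|u|/\ell)_+$ and $\cosh(du)/\cosh(Au)$ are positive definite. Indeed, the second is constant if $|d|=A$, and otherwise has Fourier transform
$$\frac{2\pi}A\,\frac{\cos(\pi d/2A)\cosh(\pi y/2A)}{\cosh(\pi y/A)+\cos(\pi d/A)}>0.$$
Thus $H(\rho)\ge0$, and the left side of (6) is at least $\sum'_{\beta>1/2}H(\rho)$.

There are at most $2G$ zeros with $|w_\rho|\le1$. Each has $d\ge A-1/\ell>0$, so $\cosh(du)/\cosh(Au)=e^{-(A-d)u}+O(e^{-Au})$. For these zeros, therefore, $H(\rho)=\Phi(w_\rho)+O(1/\ell)$. Now (7) gives (11).

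*Conclusion.* Combine (9)–(11), use $h\le B\ell$, and then insert (8). This gives
$$-\log|\zeta(\theta+\alpha+it)|\le\kappa hV+\mathcal D[1+h(1-(\log n)/\ell)]+O(V).$$
Higher prime powers contribute $O((1+h)\log\ell)$, which proves (3). Finally $b(p)\ll1+\log(X/p)$, so Chebyshev's bound gives (4). ∎

## 4. Beyond the mean value theorem

This section is unconditional. Majorizing the indicator of $[T,2T]$ by a Fejér kernel gives
$$\int_T^{2T}\Big|\sum_nc_nn^{-it}\Big|^2dt\ll T\sum_{|\log(n/n')|\le1/T}|c_nc_{n'}|.\tag{12}$$
The coefficients of $(\sum a_pp^{-it})^k$ have square sum at most $k!(\sum|a_p|^2)^k$. So we have the standard bound
$$\int_T^{2T}\Big|\sum_{p\le X}a_pp^{-it}\Big|^{2k}dt\ll T\Big(k\sum|a_p|^2\Big)^k\qquad(X^k\le T).\tag{13}$$

To extend its range, we show that two products of $k$ small primes are rarely close together. The use of the large sieve on smooth numbers goes back to Linnik. Pairs of smooth numbers have been bounded through their distribution in progressions by de la Bretèche and Drappeau.

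**Lemma 3.** Let $\mathcal P$ be a nonempty set of primes in $(Y,X]$, where $Y\ge2$, with $\Sigma:=\sum_{p\in\mathcal P}1/p\le1$. Let $|a_p|\le p^{-1/2}$, let $T\ge2$, and let $k\ge4$ be an integer. Suppose that
$$\Delta:=\max\Big(\frac1k,\frac{k^2X^2}{Y^3\Sigma^2}\Big)\le1,\qquad X^k\le T\Delta^{-\lfloor k/4\rfloor}.$$
Then, with $C$ absolute,
$$\int_T^{2T}\Big|\sum_{p\in\mathcal P}a_pp^{-it}\Big|^{2k}dt\le T(Ck\Sigma)^k.$$

*Proof.* Put $j=\lfloor k/4\rfloor$. Let $\mathbf n$ be a product of $k$ independent random primes, each equal to $p\in\mathcal P$ with probability $1/(p\Sigma)$. Let $\nu$ be the law of $\mathbf n$ and $\mathcal S$ its support.

The coefficients of the $k$-th power of our polynomial satisfy $|c_n|\le\Sigma^k\nu(n)\sqrt n$ and $|c_n|\le k!/\sqrt n$. So each term in (12) satisfies
$$|c_nc_{n'}|\le2k!\,\Sigma^k\min(\nu(n),\nu(n')),\qquad|n-n'|\le X^k/T\le\Delta^{-j}.$$
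The diagonal contributes $O(Tk!\Sigma^k)$. It therefore suffices to prove
$$\sum_n\min(\nu(n),\nu(n+g))\le C^k\Delta^j\qquad(0<|g|\le\Delta^{-j}).\tag{14}$$

Let $\mathcal B\subset\mathcal S$ consist of the integers with fewer than $k/2$ distinct prime factors. The sum in (14) is at most
$$\Pr(\mathbf n\in\mathcal B)+\Pr(\mathbf n+g\in\mathcal S\setminus\mathcal B).$$
Each draw repeats an earlier one with conditional probability at most $k/(Y\Sigma)\le\Delta$. Hence $\Pr(\mathbf n\in\mathcal B)\le2^k\Delta^{k/2}$.

Since $\Delta\ge1/Y$, at most $j$ primes of $\mathcal P$ divide $g$. So every element of $\mathcal S\setminus\mathcal B$ has a divisor $q$, coprime to $g$, that is a product of $j$ distinct primes of $\mathcal P$. Orthogonality of characters gives
$$\Pr(\mathbf n+g\in\mathcal S\setminus\mathcal B)\le\sum_q\frac1{\varphi(q)}\sum_{\chi\bmod q}\Big|\sum_{p\in\mathcal P}\frac{\chi(p)}{p\Sigma}\Big|^k,\tag{15}$$
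where $q$ runs over products of $j$ distinct primes of $\mathcal P$.

Write $q=dr$, where $d$ is the conductor of $\chi$ and has $i$ prime factors. Then $d\le X^i$ and $\varphi(d)\ge(Y/2)^i$. The innermost sum has modulus at most $1$, so we may replace the exponent $k$ by $4i$. For fixed $r$, the large sieve applied to its $2i$-th power gives
$$\sum_{d\le X^i}\ \sum_{\substack{\chi\bmod d\\\text{primitive}}}\Big|\sum_{p\in\mathcal P,\ p\nmid r}\frac{\chi(p)}{p\Sigma}\Big|^{4i}\le2X^{2i}\Big(\frac k{Y\Sigma}\Big)^{2i}.$$
After multiplication by $(2/Y)^i$, this is at most $2(2\Delta)^i$. Also
$$\sum_r\frac1{\varphi(r)}\le\frac{(2\Sigma)^{j-i}}{(j-i)!}\le e^{2k}k^{-(j-i)}\le e^{2k}\Delta^{j-i}.$$
Summing over $0\le i\le j$ bounds (15) by $C^k\Delta^j$. This proves (14). ∎

Near $X=\tau^2$ we use a theorem of Orponen, de Saxcé and Shmerkin, which sharpens one of Bourgain.

**Theorem A** ([OSS, Theorem 1.5]). There is an absolute $\eta>0$ with the following property. Let $z$ be large. Let $\nu$ be a probability measure on $[0,1]$ with $\nu(I)\le z^\eta|I|^{0.45}$ for every interval of length $|I|\ge1/z$. Then
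$$\Big|\iiint e^{2\pi iz\xi_1\xi_2\xi_3}\,d\nu(\xi_1)\,d\nu(\xi_2)\,d\nu(\xi_3)\Big|\le z^{-\eta}.$$

This is their theorem with three measures and $s_1=s_2=s_3=0.4$. Our hypothesis makes the $0.4$-energy of $\nu$ at scale $1/z$ at most $O(z^\eta)$, which gives their hypothesis when $\eta$ is small.

**Lemma 4.** There is an absolute $\varepsilon_0\in(0,1/100]$ such that, for large $T$ and any $|b(p)|\le1$,
$$\Big|\Big\{t\in[T,2T]:\Big|\sum_{p\le\tau^{2+\varepsilon_0}}\frac{b(p)}{p^{1/2+it}}\Big|\ge\tau^{1-\varepsilon_0}\Big\}\Big|\le T^{1/2-\varepsilon_0}.$$

*Proof.* Put $\delta=\min(\eta/2,1/4)$ and $\varepsilon=\varepsilon_0=\delta/60$. Split the sum into $O(\log\tau)$ dyadic blocks. At each $t$ in the set, some block satisfies
$$\Big|\sum_{Y<p\le2Y}a_pp^{-it}\Big|\ge Y^{1/2}\tau^{1-2\varepsilon}\ge Y^{1-2\varepsilon},\tag{16}$$
with $|a_p|\le1$ and $Y\le\tau^{2+\varepsilon}$. The first inequality forces $Y\ge\tau^{2-4\varepsilon}$, and hence $\tau\le Y^{1/2+2\varepsilon}$. Fix such a block.

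Let $Q\asymp Y/\log Y$ be the number of primes in $(Y,2Y]$. Let $\mathbf n_j$ denote a product of $j$ independent, uniformly chosen primes from this interval. For $j\ll\tau/\log\tau$, the quantities $C^j$, $(\log Y)^j$ and $Y$ are all $T^{o(1)}$. Hence
$$\max_n\Pr(\mathbf n_j=n)\le j!/Q^j\le T^{o(1)}Y^{-j(1/2-2\varepsilon)}.\tag{17}$$

*Fourier decay.* Let $k=\lceil2\tau/\log Y\rceil$, and let $\nu$ be the law of $\mathbf n_k/(2Y)^k$. For an interval $I$ of length $r\in[T^{-2},1]$, put $j=\lfloor\log(1/r)/\log Y\rfloor\le k$. Condition on the last $k-j$ primes. The event $\mathbf n_k/(2Y)^k\in I$ then confines the product of the first $j$ primes to an interval of length at most $r2^kY^j\le2^k$. By (17), $\nu(I)\le T^{o(1)}r^{0.45}$.

Put $\mathbf m=\mathbf n_{3k}$. Theorem A gives
$$\big|\mathbb E\exp\big(2\pi iz\,\mathbf m/(2Y)^{3k}\big)\big|\le T^{-\delta}\qquad(T^{1/2}\le z\le T^2).\tag{18}$$

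*Anti-concentration.* Now let $j=\lfloor(1-\delta)\tau/\log Y\rfloor$, and let $\mathbf n$ be a copy of $\mathbf n_j$ independent of $\mathbf m$. Every value of $\mathbf n$ is $T^{1-\delta+o(1)}$. We claim that, uniformly in $w>0$,
$$\Pr\Big(\Big|\log\frac{\mathbf n}{w\mathbf m}\Big|\le\frac1T\Big)\le T^{-1/2-\delta/2+2\varepsilon+o(1)}.\tag{19}$$

If this event is nonempty, then $w(2Y)^{3k}=T^{1-\delta+o(1)}$. On the event, $|\mathbf n-w\mathbf m|\le T^{-\delta+o(1)}$. Apply the Erdős–Turán inequality, with frequencies up to $T^\delta$, and use (18). It shows that $w\mathbf m$ lies this close to an integer with probability at most $T^{-\delta+o(1)}$.

Given $\mathbf m$, at most one value of $\mathbf n$ is allowed. By (17), that value has probability at most $T^{-(1-\delta)(1/2-2\varepsilon)+o(1)}$. Multiplying the two bounds proves (19).

*The moment.* Write an independent copy $\mathbf m'$ of $\mathbf m$ as $\mathbf n$ times a product of $3k-j$ further primes. Conditioning on those primes shows that the right side of (19) also bounds $\Pr(|\log(\mathbf m'/\mathbf m)|\le1/T)$. By (12),
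$$\int_T^{2T}\Big|\sum_{Y<p\le2Y}a_pp^{-it}\Big|^{6k}dt\le Y^{6k}\,T^{1/2-\delta/2+2\varepsilon+o(1)}.$$
Since $Y^k=T^{2+o(1)}$, the set where (16) holds has measure at most
$$T^{1/2-\delta/2+26\varepsilon+o(1)}=T^{1/2-4\varepsilon+o(1)}.$$
Summing over the blocks finishes the proof. ∎

## 5. The first negative moment under RH

**Proposition 5.** Assume RH, and let $\alpha=L^{-1/2}\lambda^{-3/2}$. Uniformly for $L^{1/3}\le\tau\le L$,
$$\frac1T\int_T^{2T}\frac{dt}{|\zeta(\frac12+\alpha+it)|}\le\exp\big(C\sqrt L\,\lambda^{-3/2}\big).$$

*Proof.* Put
$$V_0=\lceil\max(L^{1/4},\alpha\tau)\rceil,\qquad V_1=\lceil\tau/(2\log\tau)\rceil.$$
For each integer $V\in[V_0,V_1]$, take $\ell=\tau/V$ in Lemma 2. Then $\ell\ge\log\tau\ge\lambda/3$ and $0\le h\le\lambda$, so the lemma applies with $B=3$. Call the resulting polynomial $P_V$. We obtain
$$|\zeta(\tfrac12+\alpha+it)|^{-1}\le\Big(\frac{CV}{\alpha\tau}\Big)^Ve^{|P_V(t)|},\qquad P_{V_1}(t)\ll V_1.\tag{20}$$

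The main step is the estimate
$$\big|\{t\in[T,2T]:|P_V(t)|>V\}\big|\le T\Big(\frac{C\ell}{\lambda^3V}\Big)^V.\tag{21}$$

To prove it, put $J=\lceil\lambda/2\rceil$ and $X_j=X^{1-j/\lambda}$. Split $P_V$ into the blocks $X_{j+1}<p\le X_j$ for $0\le j<J$, and a remainder supported on $p\le X_J\le X^{1/2}$. If $|P_V|>V$, then either the remainder exceeds $V/2$ in modulus, or some block $j$ exceeds $V/(4(j+1)^2)$. Since $J+1\le2^V$, it suffices to prove the bound in (21) for each of these events.

On block $j$ we have $b(p)\ll j+1$. The prime number theorem gives $\sum1/p\asymp1/\lambda$ there.

*The remainder.* Its coefficients have square sum $O(\lambda^3)$. By (13) with $k=2V$, its event has measure at most $T(C\lambda^3/V)^{2V}\le T(\lambda^3V)^{-V}$.

*Blocks with $X_j\le\tau^{2+\varepsilon_0}$.* Here $\ell\le2\log X_j\ll\log\tau$, so $V=\tau^{1-o(1)}$. Lemma 4 bounds the measure by $T^{1/2-\varepsilon_0}$. This is at most $T(\lambda^3V)^{-V}$, because $V\le V_1$ implies $V\log(\lambda^3V)\le(\frac12+o(1))\tau$.

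*Blocks with $X_j>\tau^{2+\varepsilon_0}$.* Put $c_1=\varepsilon_0/20$ and
$$k=\Big\lfloor V\Big(1+\frac j\lambda+\frac{c_1\lambda}\ell\Big)\Big\rfloor\in[V,2V].$$
We apply Lemma 3 to the primes in $(X_{j+1},X_j]$. We have
$$\frac{k^2X_j^2}{X_{j+1}^3\Sigma^2}\ll\lambda^2\tau^2X_j^{-1+6/\lambda}\ll\lambda^2\tau^{-\varepsilon_0},$$
so $\Delta\le L^{-\varepsilon_0/4}$. Also $X_j^k\le TL^{c_1V}\le T\Delta^{-\lfloor k/4\rfloor}$. By Lemma 3 and Markov's inequality, the event has measure at most
$$T\Big(\frac{C(j+1)^6}{\lambda V}\Big)^k.$$
The base is at most $e^{-\lambda/8}$, and $k-V\ge Vj/\lambda+c_1V\lambda/\ell-1$. So the measure is at most
$$T\Big(\frac{C(j+1)^6e^{-j/8}}{\lambda V}\,e^{-c_1\lambda^2/(8\ell)}\Big)^V.$$
Since $(j+1)^6e^{-j/8}\ll1$ and $e^{-c_1\lambda^2/(8\ell)}\ll\ell/\lambda^2$, this proves (21).

Now let $V(t)$ be the least integer $V\in[V_0,V_1)$ with $|P_V(t)|\le V$. If there is none, put $V(t)=V_1$. Where $V(t)=V$, (20) gives $|\zeta|^{-1}\le(CV/\alpha\tau)^V$.

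For $V>V_0$, apply (21) to $V-1$. Since $\lambda^3V^2\le2^V$, the set where $V(t)=V$ has measure at most $T(C\tau/(\lambda^3V^2))^V$. The mean in the proposition is therefore at most
$$\Big(\frac{CV_0}{\alpha\tau}\Big)^{V_0}+\sum_{V\le V_1}\Big(\frac C{\alpha\lambda^3V}\Big)^V\le\exp\big(C(L^{1/4}\lambda+\alpha L)\big)+L\exp\Big(\frac C{\alpha\lambda^3}\Big).$$
Finally, $\alpha L=1/(\alpha\lambda^3)=\sqrt L\,\lambda^{-3/2}$. ∎

## 6. Power savings at large heights

Fix $a\in(0,1/2)$ and $q\in\{1,2\}$ according to one of three cases:

- **(i)** RH holds, $q=2$, and $a=1/(5/2+\varepsilon_0/5)$.
- **(ii)** $1/2<\vartheta<1$, $q=2$, and $a>(1-\vartheta)/2$.
- **(iii)** $1/2<\vartheta<1$, $q=1$, and $a>(1-\vartheta)/(1+\vartheta)$.

Put $\alpha=L^{a-1}$. In case (i) let $\theta=1/2$. In the other cases let $\theta=\vartheta+o(1)$ as $x\to\infty$. In case (iii), also put
$$\eta_1=\tfrac12(\vartheta-\tfrac12),\qquad\mathcal M_T(s)=\sum_{n\le T^{\eta_1}}\mu(n)n^{-s}.$$

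**Proposition 6.** There is $\delta_1>0$ with the following property. Let $(\theta,T)$ be admissible, let $L^a\le\tau\le L$, and write $s=\theta+\alpha+it$. Then
$$\int_T^{2T}|\zeta(s)|^{-2}dt\ll T^{2-2\delta_1}\quad\text{in cases (i) and (ii)},\tag{22}$$
$$\int_T^{2T}\big|\zeta(s)^{-1}-\mathcal M_T(s)\big|\,dt\ll T^{1-\delta_1}\quad\text{in case (iii)}.\tag{23}$$
In all cases, $|\zeta(s)|^{-1}\le T^{1/8}$ for some $t\in[T,2T]$.

*Proof.* Put $u=1/a-1$, so that $1/\alpha\le\tau^u$. Fix a large integer $m$, and let $v_i=i(1-\theta)/m$ for $1\le i\le m$.

Apply Lemma 2 with $X=\tau^{1/v_i}$. Then $V=v_i\tau/\log\tau$ and $0\le h\le u\log\tau\le u\ell$. For $i<m$, let $E_i\subset[T,2T]$ be the set where $|P(t)|>V$. For $i=m$, (4) gives $P\ll V$, and we put $E_m=\emptyset$. By (3),
$$|\zeta(s)|^{-1}\le T^{\kappa uv_i+o(1)}\qquad(t\notin E_i).\tag{24}$$

On $E_i$, one of the $O(\log\tau)$ dyadic blocks $(Y,2Y]$ of $P$ has modulus at least $\tau^{1-o(1)}$. Since $b(p)\ll\log\tau$, this forces $\tau\le Y\le\tau^{1/v_i}$. Apply (13) with $k=\lfloor\tau/\log(2Y)\rfloor$. It bounds the measure for this block by $T(Y^{1-2\theta}\tau^{-1+o(1)})^k$. Hence
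$$|E_i|\le T^{2-2\theta-v_i+o(1)}.\tag{25}$$
In particular $|E_1|=o(T)$, and $|\zeta(s)|^{-1}\le T^{u/m}$ outside $E_1$. For large $m$ this proves the last assertion.

We next show that, for some fixed $\delta_2>0$,
$$\int_{E_1}|\zeta(s)|^{-q}dt\ll T^{q-\delta_2}.\tag{26}$$
The sets $E_i\setminus E_{i+1}$ with $1\le i<m$ cover $E_1$. By (24) and (25), the integral over such a set is at most $T^{\psi(v_i)+u/m+o(1)}$, where
$$\psi(v)=2-2\theta+(q\kappa u-1)v.$$

In cases (ii) and (iii), the values of this linear function at $0$ and $1-\theta$ tend to $2-2\vartheta$ and $(1-\vartheta)(1+qu/2)$. Both are less than $q$, the second by the choice of $a$.

In case (i), $u=3/2+\varepsilon_0/5$. If $v_i<1/(2+\varepsilon_0)$, then $v_i\le1/2-\varepsilon_0/5$, and so $\psi(v_i)\le2-\varepsilon_0/5$. Otherwise Lemma 4 gives $|E_i|\le T^{1/2-\varepsilon_0}$. The integral over $E_i\setminus E_{i+1}$ is then at most
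$$T^{u+1/2-\varepsilon_0+o(1)}=T^{2-4\varepsilon_0/5+o(1)}.$$

Taking $m$ large proves (26) in every case, and (22) follows.

For (23) we use Carlson's mollifier argument. We have $\zeta(s)=\sum_{n\le T}n^{-s}+O(T^{-1/2})$ by [T, Theorem 4.11]. Hence
$$\zeta(s)\mathcal M_T(s)-1=\sum_{T^{\eta_1}<n\le T^{1+\eta_1}}c_nn^{-s}+O(T^{\eta_1-1/2}),$$
where $|c_n|$ is at most the number of divisors of $n$. Since $\sigma\ge1/2+\eta_1$, the Montgomery–Vaughan mean value theorem gives
$$\int_T^{2T}|\zeta\mathcal M_T-1|^2dt\ll T^{1-\eta_1^2},\qquad\int_T^{2T}|\mathcal M_T|^2dt\ll T.$$
By Cauchy–Schwarz, the complement of $E_1$ contributes $O(T^{u/m+1-\eta_1^2/2})$ to (23). By (26), the set $E_1$ contributes $O(T^{1-\delta_2}+(T|E_1|)^{1/2})$. For large $m$, these bounds and (25) prove (23). ∎

## 7. Proofs of Theorems 2 and 3

We use two facts about an admissible pair $(\theta,T)$ and a small $\alpha>0$. First, the formula
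$$\log|\zeta(s)|=\sum_{|\gamma-t|\le1}\log|s-\rho|+O(\log(|t|+2))$$
of [T, Theorem 9.6(B)] gives
$$|\zeta(\theta+\alpha+it)|^{-1}\le\exp\big(C\tau\log(1/\alpha)\big)\qquad(|t|\le T).\tag{27}$$

Second, call $U\in[T,2T]$ *good for $\theta$* if $|\zeta(\theta+\alpha+iU)|^{-1}\le T^{1/8}$. By (2), $\Re\,\zeta'/\zeta\ge-\tau/2-O(1)$ to the right of $\theta$. So a good $U$ satisfies
$$|\zeta(\sigma\pm iU)|^{-1}\ll T^{1/2}\qquad(\theta+\alpha\le\sigma\le5/4).\tag{28}$$

Let $\alpha$ be as in Proposition 5 or Proposition 6. That proposition, with $T=x$, supplies $U\in[x,2x]$ that is good for $\vartheta$. Apply Perron's formula on $\sigma=1+1/L$, truncated at height $U$, and move the line using (28). Uniformly for $1\le y\le x$,
$$M(y)=\frac1{2\pi i}\int_{\vartheta+\alpha-iU}^{\vartheta+\alpha+iU}\frac{y^s}{s\zeta(s)}\,ds+O(\sqrt x).\tag{29}$$

### The bound for $S(x)$ under RH

Take $\alpha=L^{-1/2}\lambda^{-3/2}$. In (29), use (27) for $|t|\le\exp(L^{1/3})$. Use Proposition 5 on the remaining $O(L)$ dyadic ranges. This gives
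$$S(x)\ll x^{1/2+\alpha}\Big(\exp(CL^{1/3}\lambda)+L\exp(C\sqrt L\,\lambda^{-3/2})\Big).$$
Since $x^\alpha=\exp(\sqrt L\,\lambda^{-3/2})$, the first assertion of Theorem 2 follows.

### The remaining bounds

Work in one of the cases (i)–(iii), with $\alpha=L^{a-1}$ and $T_0=\exp(L^a)$. We may assume $\delta_1\le1/2$. Define
$$\|f\|=\Big(\frac1x\int_1^x|f(y)|^2dy\Big)^{1/2}\ \text{ if }q=2,\qquad\|f\|=\sup_{\sqrt x\le y\le x}|f(y)|\ \text{ if }q=1.$$
Then $R(x)=\|M\|$ if $q=2$, and $S(x)\le\|M\|+\sqrt x$ if $q=1$.

Let $(\theta,T)$ be as in Proposition 6, let $T\le T'\le2T$, and write $s=\theta+\alpha+it$. We claim that
$$\Big\|\int_T^{T'}\frac{y^s}{s\zeta(s)}\,dt\Big\|\ll x^{\theta+\alpha}T^{-\delta_1}.\tag{30}$$
For $q=2$, this follows from (22) and Plancherel's theorem in the variable $\log y$.

For $q=1$, (23) allows us to replace $1/\zeta$ by $\mathcal M_T$. For $n\le T^{\eta_1}\le x^{1/4}$ and $y\ge\sqrt x$, integration by parts gives $\int_T^{T'}(y/n)^{it}s^{-1}dt\ll1/T$. So $\mathcal M_T$ contributes $O(x^{\theta+\alpha}T^{\eta_1-1})$. This proves (30). Negative ordinates are handled by conjugation.

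Write $\omega^*=\omega^*(x)$. We now prove that, for some $c>0$,
$$\|M\|\ll x^\vartheta\exp(-c\,\omega^*+CL^a\lambda).\tag{31}$$

*Suppose $\omega^*\le3L^a$.* This always holds under RH. In (29), use (27) for $|t|\le T_0$ and (30), with $\theta=\vartheta$, on the higher dyadic ranges. We get $\|M\|\ll x^{\vartheta+\alpha}\exp(CL^a\lambda)$. Since $x^\alpha=\exp(L^a)$, this gives (31).

*Suppose $\omega^*>3L^a$.* Then $\vartheta>1/2$. Put
$$\theta_1=\vartheta-\frac{\omega^*}{2L}=\vartheta+o(1).$$
By the definition of $\omega^*$, every zero with $|\gamma|\le e^{\omega^*/2}$ has $\beta\le\theta_1$. So $(\theta_1,T)$ is admissible for all $T\le2e^{\omega^*/3}$. Proposition 6 supplies $U_1\in[e^{\omega^*/3},2e^{\omega^*/3}]$ that is good for $\theta_1$.

Move the part $|t|\le U_1$ of the contour in (29) to the line $\sigma=\theta_1+\alpha$. No zero is crossed. By (28), the horizontal segments contribute $O(x^{\vartheta+\alpha}U_1^{-1/2})$. Below height $U_1$, use (27) for $|t|\le T_0$ and then (30), both with $\theta=\theta_1$. Above height $U_1$, use (30) with $\theta=\vartheta$. We obtain
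$$\|M\|\ll x^{\theta_1+\alpha}\exp(CL^a\lambda)+x^{\vartheta+\alpha}U_1^{-\delta_1}+\sqrt x.$$
Here $x^{\theta_1}=x^\vartheta e^{-\omega^*/2}$ and $U_1\ge e^{\omega^*/3}$. Also $\sqrt x\le x^\vartheta e^{-\omega^*}$, because $\omega^*=o(L)$. So (31) holds with $c=\delta_1/3$.

In case (i) we have $a<2/5$, so any $a_0\in(a,2/5)$ completes the proof of Theorem 2. In cases (ii) and (iii), taking $a$ within $\varepsilon/2$ of its lower limit proves Theorem 3. ∎

If $\vartheta>1/2$, both exponents in Theorem 3 are below $1/3$ for small $\varepsilon$. If $\vartheta=1/2$, then $\omega^*$ is constant. Hence Theorems 2 and 3, together with Lemma 1, prove Theorem 1. ∎
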